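\documentclass[reqno]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\br}{\bar\rho}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[A short proof of Gaussian fluctuations]{A short proof of Gaussian fluctuations for particle systems with singular kernels}
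\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wang, Zhao and Zhu proved that the fluctuations of a mean-field particle system converge to a generalized Ornstein--Uhlenbeck process, for all bounded kernels and for singular kernels such as the Biot--Savart law. We give a short proof of their theorem, with the same hypotheses and in the same topology.

No exponential integral has to be estimated. One inequality, obtained from the chain rule for relative entropy and the Cauchy--Schwarz inequality, controls both the fluctuation field and the nonlinear term. The limit is then found by inverting a bounded linear operator. The argument also covers vanishing diffusion.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

We study $N$ particles on the torus $\T^d$, $d\ge2$, moving according to
\begin{equation}\label{eq:particles}
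\mathrm{d}X_i=\frac1N\sum_{j\ne i}K(X_i-X_j)\ud t+F(X_i)\ud t+\sqrt{2\sigma_N}\ud B^i_t,\qquad i=1,\dots,N.
\end{equation}
Here $K$ is the interaction kernel, $F$ is an external force, and $\sigma_N\ge0$ tends to $\sigma$. The $B^i$ are independent Brownian motions for a filtration $(\cF_t)$ to which the particles are adapted. The guiding example is the point vortex model of a two-dimensional fluid.

To leading order, the empirical measure $\mu_N(t)=\frac1N\sum_i\delta_{X_i(t)}$ is described by a probability density $\br_t$ solving the mean-field equation
\begin{equation}\label{eq:mf}
\partial_t\br=\sigma\Delta\br-\dv\big((F+K*\br)\br\big).
\end{equation}
The next order is described by the fluctuation field
\[
\eta^N_t:=\sqrt N\,\big(\mu_N(t)-\br_t\big).
\]
Wang, Zhao and Zhu \cite{WZZ} proved a functional central limit theorem for $\eta^N$ that requires no smoothness of $K$. This article gives a short proof of their theorem. The proof is contained in Sections \ref{sec:est}, \ref{sec:tight} and \ref{sec:char}, and it quotes only textbook results.

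\subsection{Assumptions}
Fix $T>0$. For each $N$ let a solution of \eqref{eq:particles} on $[0,T]$ be given, and let $\rho_N(t)$ be the law of $(X_1(t),\dots,X_N(t))$. The relative entropy is $H(\mu|\nu)=\int\log\frac{\mathrm{d}\mu}{\mathrm{d}\nu}\ud\mu$ if $\mu\ll\nu$, and $+\infty$ otherwise. It is not divided by $N$. The hypotheses are those of \cite{WZZ}.

\smallskip\noindent\textbf{(A1) Initial values.} $\eta^N_0$ converges in distribution in $\mathcal S'(\T^d)$ to some $\eta_0$.

\smallskip\noindent\textbf{(A2) The kernel.} Either $K\in L^\infty$, or $K$ is odd and $|x|K(x)\in L^\infty$.

\smallskip\noindent\textbf{(A3) Entropy bound.} $\sup_N\sup_{t\le T}H(\rho_N(t)\,|\,\br_t^{\otimes N})<\infty$.

\smallskip\noindent\textbf{(A4) Positive diffusion.} $\sigma>0$ and $\sigma_N-\sigma=O(1/N)$. For some $\beta>d/2$ we have $F\in C^\beta$, and $\br\in C([0,T],C^\beta)$ is a weak solution of \eqref{eq:mf}.

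\smallskip\noindent When $\sigma=0$, the last assumption is replaced by the following one.

\smallskip\noindent\textbf{(A5) Vanishing diffusion.} $\sigma=0$, $\sigma_N=O(1/N)$ and $\dv K\in L^1$. For some $\beta>d/2$ we have $F\in C^{\beta+1}$, and $\br\in C^1([0,T],C^{\beta+2})$ solves \eqref{eq:mf}.

\smallskip
Since $d\ge2$, (A2) implies $K\in L^1$. By (A3), $X_i(t)-X_j(t)$ has a density for $i\ne j$, so changing $K$ on a null set does not affect \eqref{eq:particles}. We may therefore assume that the bound in (A2) holds everywhere and that $K(0)=0$.

\subsection{Main results}
The limit equation is
\begin{equation}\label{eq:spde}
\partial_t\eta=\sigma\Delta\eta-\dv\big(\br\,K*\eta+\eta\,K*\br+F\eta\big)-\sqrt{2\sigma}\,\dv\big(\sqrt{\br}\,\xi\big),\qquad \eta(0)=\eta_0,
\end{equation}
where $\xi$ is a vector-valued space-time white noise. Its drift is $\cL_t^*\eta$, where $\cL_t$ acts on test functions by
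\[
\cL_t=\sigma\Delta+\cA_t,\qquad
\cA_t\varphi=(F+K*\br_t)\cdot\nabla\varphi+\check K*(\br_t\nabla\varphi),
\]
and $\check K*v(y):=\int K(x-y)\cdot v(x)\ud x$. Solutions live in the separable Banach spaces
\[
\cX_\alpha:=L^2([0,T],H^{-\alpha})\cap C([0,T],H^{-\alpha-2}).
\]

\begin{definition}\label{def:sol}
An adapted process $\eta$ on some stochastic basis is a \emph{martingale solution} of \eqref{eq:spde} if $\eta(0)$ has the law of $\eta_0$ and the following conditions hold.
\begin{enumerate}
\item Almost surely, for all $\alpha>d/2$, $\eta$ belongs to $\cX_\alpha$ and the process
$M_t:=\eta_t-\eta(0)-\int_0^t\cL_s^*\eta_s\ud s$
belongs to $C([0,T],H^{-\alpha-1})$.
\item For every $\varphi\in C^\infty$, $\la M,\varphi\ra$ is a martingale with quadratic variation $2\sigma\int_0^t\la\br_s,|\nabla\varphi|^2\ra\ud s$.
\end{enumerate}
\end{definition}

This is \cite[Definition 1.1]{WZZ}, with the noise described as in Remark 1.2 there. By L\'evy's characterization, $M$ is independent of $\eta(0)$, and it is a centered Gaussian process with
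\begin{equation}\label{eq:cov}
\E\big[\la M_t,\varphi\ra\la M_s,\psi\ra\big]=2\sigma\int_0^{s\wedge t}\la\br_r,\nabla\varphi\cdot\nabla\psi\ra\ud r.
\end{equation}

The main theorem is the following.

\begin{theorem}[{\cite[Theorem 1.4]{WZZ}}]\label{thm:main}
Assume \textup{(A1)--(A4)}. Then \eqref{eq:spde} has a martingale solution $\eta$, which is unique in law, and $\eta^N$ converges in distribution to $\eta$ in $L^2([0,T],H^{-\alpha})\cap C([0,T],H^{-\alpha-2})$ for every $\alpha>d/2$.
\end{theorem}

Two companion results of \cite{WZZ} follow with little extra work. The first describes the law of the limit. It corresponds to \cite[Proposition 1.5]{WZZ}, where one more derivative of $\br$ and $F$ is assumed.

\begin{proposition}\label{prop:gauss}
Assume \textup{(A1)--(A4)}, and let $t\le T$, $\varphi\in C^\infty$ and $\gamma\in(d/2,\beta)$. The backward equation $f_s=\varphi+\int_s^t\cL_rf_r\ud r$ has a unique solution $f_s=:Q_{s,t}\varphi$ in $C([0,t],H^{\gamma+1})$. Suppose that $\la\eta_0,\psi\ra$ is centered Gaussian with variance $\la\br_0,\psi^2\ra-\la\br_0,\psi\ra^2$ for all $\psi\in C^\infty$. Then $\eta$ is a centered Gaussian process, and
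\[
\E\la\eta_t,\varphi\ra^2=\la\br_0,|Q_{0,t}\varphi|^2\ra-\la\br_0,Q_{0,t}\varphi\ra^2+2\sigma\int_0^t\la\br_s,|\nabla Q_{s,t}\varphi|^2\ra\ud s.
\]
\end{proposition}

The second concerns $\sigma=0$. In that case $M=0$, and \eqref{eq:spde} is a first order equation with random initial value.

\begin{theorem}\label{thm:zero}
Theorem \ref{thm:main} and Proposition \ref{prop:gauss} remain true with \textup{(A5)} in place of \textup{(A4)}. If in addition $\la\eta_0^N,\varphi\ra\to\la\eta_0,\varphi\ra$ in probability for all $\varphi\in C^\infty$, then $\eta^N\to\eta$ in probability in $\cX_\alpha$ for every $\alpha>d/2$.
\end{theorem}

In \cite[Theorem 1.6]{WZZ} convergence in probability is stated without the additional hypothesis. That hypothesis is necessary, as one sees by taking $t=0$. It does not follow from (A1), since it fails when the $X_i(0)$ form an i.i.d.\ sequence.

\subsection{Related literature}
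Central limit theorems for interacting diffusions with regular coefficients go back to Tanaka and Hitsuda \cite{TH} and Sznitman \cite{Sz}. Fernandez and M\'el\'eard \cite{FM} developed the approach through negative Sobolev spaces. For singular kernels, Jabin and Wang \cite{JW} established entropy bounds of the form (A3). Their key tool is an exponential moment bound for doubly centered pair sums under the product law, which they proved by combinatorics. Lim, Lu and Nolen \cite{LLN} later gave a short martingale proof of that bound for bounded functions. The proof of Theorem \ref{thm:main} in \cite{WZZ} uses this bound and a second exponential estimate. Both are transferred to the particle system by the Donsker--Varadhan formula.

Subsequent work treats common noise \cite{SZ}, rates of convergence \cite{CN} and kinetic equations \cite{HZZ}. For Coulomb and Riesz interactions, \cite{DGR,WZ} prove central limit theorems for finitely many linear statistics. The arguments of \cite{HZZ,WZ} again pass through exponential moments under a reference law.

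Several ideas used below are borrowed. The decomposition of $\eta^N$ into a linear drift, a martingale and a quadratic remainder is taken from \cite{WZZ}, and so is the plan of proving uniqueness by an energy estimate in $H^{-\alpha-1}$. The symmetrization of an odd kernel is classical in vortex dynamics and is used in \cite{JW,WZZ}. Ordering a pair sum by its larger index is the device of \cite{LLN}. Revealing the coordinates one at a time and applying the chain rule is Marton's method \cite{Ma}. Conditional entropies are also used for mean-field problems by Lacker \cite{La}, and by Du \cite[Section 4]{Du} for doubly centered pair observables in Kac's model. Changing measure by means of the Hellinger distance is standard in statistics. Regarding the solution as a function of the noise is in the spirit of Tanaka's pathwise method; see \cite{CDFM}. We have not seen these ingredients combined as in Lemma \ref{lem:entropy}, which is the main point of this article.

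\subsection{Methodology and difficulties}
It\^o's formula gives
\[
\Gamma\eta^N=\eta^N_0+M^N+R^N,\qquad\text{where}\quad(\Gamma u)_t:=u_t-\int_0^t\cL_s^*u_s\ud s.
\]
Here $M^N$ is a martingale. The main part of $R^N$ is the time integral of $\sqrt N\iint\Phi\ud(\mu_N-\br)^{\otimes2}$, for a bounded kernel $\Phi$ with values in a Sobolev space. The difficulty is that $\Phi$ need not be continuous, so bounds on $\eta^N$ in negative Sobolev spaces do not control this term.

We estimate it directly under the law of the particles. After centering $\Phi$, we need to show that $\sum_ig_i(X_i)=o(N^{3/2})$, where $g_i(x)=\sum_{j<i}\Phi(x,X_j)$. By (A3) and the chain rule, the conditional law of $X_i$ given $X_1,\dots,X_{i-1}$ is typically within $N^{-1/2}$ of $\br$. Measuring this distance in total variation, against $\|g_i\|_\infty\lesssim N$, gives $O(N^{3/2})$ and just fails. The Hellinger distance lets us use instead the $L^2(\br)$ norm of $g_i$, which is of order $\sqrt N$, and this gives $O(N)$. Only second moments enter, so the computation works in a Hilbert space and shows that $R^N\to0$ in norm.

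Consequently $\Gamma\eta^N$ converges in distribution, by the usual argument for the martingale central limit theorem. The sequence $\eta^N$ is tight and $\Gamma$ is a continuous injection, so $\eta^N$ converges too.

Thus Lemma \ref{lem:entropy} replaces the variational formula, both exponential estimates, and the three uniform estimates of \cite[Section 2]{WZZ}. The operator $\Gamma$ replaces the Skorokhod representation, the passage to the limit in the martingale problem, and the Yamada--Watanabe theorem. Besov spaces are not needed.

\subsection{Notations}
We take $\T^d=(\mathbb R/2\pi\mathbb Z)^d$, and $|x|$ is the distance from $x$ to $0$. Test functions and distributions are real, and $\la\cdot,\cdot\ra$ is their pairing. With $\Lambda=(1-\Delta)^{1/2}$, the inner product of $H^a$ is $(u,v)_a=\la\Lambda^au,\Lambda^av\ra$ and its norm is $\|\cdot\|_a$. We use the same symbol for the extension of $(\cdot,\cdot)_a$ to $H^{a+1}\times H^{a-1}$. We abbreviate $C([0,T],H^a)$ and $L^2([0,T],H^a)$ to $C_TH^a$ and $L^2_TH^a$. Constants implied by $\lesssim$ do not depend on $N$ or on time.

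We use the following standard facts. The embedding $H^a\subset H^{a'}$ is compact for $a>a'$. We have $C^\beta\subset H^a$ for $a<\beta$. Convolution with an $L^1$ function is bounded on every $H^a$. For $a>d/2$, the space $H^a$ is an algebra that embeds in $C^0$, and $x\mapsto\delta_x$ is bounded and continuous with values in $H^{-a}$. These facts give
\begin{equation}\label{eq:A}
\|\cA_t\varphi\|_a\lesssim\|\varphi\|_{a+1},\qquad\text{and by duality}\qquad\|\cL_t^*u\|_{-a-2}\lesssim\|u\|_{-a},\qquad d/2<a<\beta.
\end{equation}
Both operators are norm continuous in $t$. In particular the drift in \eqref{eq:spde} is well defined.

\subsection{Structure of the paper}
Section \ref{sec:est} proves the entropy inequality and applies it to $\eta^N$ and $R^N$. Section \ref{sec:spde} proves Theorem \ref{thm:main} and then Proposition \ref{prop:gauss}. Section \ref{sec:zero} proves Theorem \ref{thm:zero}, and Section \ref{sec:app} returns to point vortices.

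\section{Entropy Estimates}\label{sec:est}

\subsection{Linear and quadratic statistics}
The next lemma involves no dynamics, and it does not assume exchangeability.

\begin{lemma}\label{lem:entropy}
Let $\nu$ be a probability measure on $\T^d$. Let $X_1,\dots,X_N$ be random points with empirical measure $\mu_N$ and joint law $\rho_N$, and suppose that $h:=H(\rho_N|\nu^{\otimes N})<\infty$. Let $g(x)$ and $\Phi(x,y)=\Phi(y,x)$ be bounded measurable functions with values in a separable Hilbert space. Then, with a universal constant $C$,
\begin{align}
\E\Big\|\int g\ud(\mu_N-\nu)\Big\|^2&\le C\,\|g\|_\infty^2\,\frac{1+h}N,\label{eq:lin}\\
\E\Big\|\iint\Phi\ud(\mu_N-\nu)^{\otimes2}\Big\|&\le C\,\|\Phi\|_\infty\,\frac{1+h}N.\label{eq:quad}
\end{align}
\end{lemma}

\begin{proof}
Let $p_i$ be the conditional density of $X_i$ with respect to $\nu$, given $X_1,\dots,X_{i-1}$. Put
\[
D:=\sum_{i=1}^N\int(\sqrt{p_i}-1)^2\ud\nu.
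\]
The chain rule for relative entropy reads $h=\sum_i\E\int p_i\log p_i\ud\nu$. Since $(\sqrt p-1)^2\le p\log p-p+1$ for $p\ge0$, it follows that $\E D\le h$.

Let $g_i(x)$ be bounded Hilbert-valued functions that may also depend on $X_1,\dots,X_{i-1}$, with $\int g_i\ud\nu=0$. Put $W:=\sum_i\int\|g_i\|^2(1+p_i)\ud\nu$, and write
\[
\sum_ig_i(X_i)=Z+\sum_i\int g_i\,(p_i-1)\ud\nu,\qquad Z:=\sum_i\Big(g_i(X_i)-\int g_i\,p_i\ud\nu\Big).
\]
The summands of $Z$ are martingale differences, hence orthogonal. To the other sum we apply the bound $|p-1|\le|\sqrt p-1|\sqrt{2(1+p)}$ and the Cauchy--Schwarz inequality in $(i,x)$. We obtain
\begin{equation}\label{eq:key}
\Big\|\sum_ig_i(X_i)\Big\|\le\|Z\|+\sqrt{2DW},\qquad\E\|Z\|^2\le\E W.
\end{equation}
We use this inequality twice.

First suppose that $\int g\ud\nu=0$ and $\|g\|_\infty\le b$. Take $g_i=g$ for $i\le n$ and $g_i=0$ for $i>n$. Then $W\le2Nb^2$, and squaring \eqref{eq:key} gives
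\begin{equation}\label{eq:partial}
\E\Big\|\sum_{i\le n}g(X_i)\Big\|^2\le8Nb^2(1+h),\qquad n\le N.
\end{equation}
After centering $g$, the case $n=N$ is \eqref{eq:lin}.

Next, the left side of \eqref{eq:quad} does not change if $\Phi$ is replaced by
\[
\Psi(x,y):=\Phi(x,y)-\int\Phi(x,\cdot)\ud\nu-\int\Phi(\cdot,y)\ud\nu+\iint\Phi\ud\nu^{\otimes2}.
\]
This kernel is symmetric, has $\nu$-mean zero in each variable, and is bounded by $b:=4\|\Phi\|_\infty$. Hence
\[
N^2\iint\Phi\ud(\mu_N-\nu)^{\otimes2}=\sum_i\Psi(X_i,X_i)+2\sum_ig_i(X_i),\qquad g_i(x):=\sum_{j<i}\Psi(x,X_j).
\]
The diagonal sum has norm at most $Nb$. For each fixed $x$, \eqref{eq:partial} gives $\E\|g_i(x)\|^2\le8Nb^2(1+h)$. We also have $\|g_i\|\le Nb$ and $1+p\le3+2(\sqrt p-1)^2$. Therefore
\[
\E W\le3\sum_i\int\E\|g_i(x)\|^2\,\nu(\mathrm{d}x)+2N^2b^2\,\E D\le26N^2b^2(1+h).
\]
Now \eqref{eq:key} and the Cauchy--Schwarz inequality give
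\[
\E\Big\|\sum_ig_i(X_i)\Big\|\le\big(1+\sqrt{2h}\big)\sqrt{\E W}\le9Nb(1+h),
\]
which proves \eqref{eq:quad}.
\end{proof}

\subsection{Uniform estimates}
From here to the end of Section \ref{sec:spde} we assume (A1)--(A4), and we fix
\[
d/2<\gamma<\alpha<\beta,\qquad\cX:=\cX_\alpha,\qquad\cY:=C_TH^{-\alpha-2}.
\]
By \eqref{eq:A}, the formula $(\Gamma u)_t=u_t-\int_0^t\cL_s^*u_s\ud s$ defines a bounded linear operator $\Gamma:\cX\to\cY$.

The paths of $\eta^N$ are continuous in $H^{-\gamma}$. The noise acting on $\eta^N$ is
\[
M^N_t:=-\sqrt{\frac{2\sigma_N}N}\sum_{i=1}^N\int_0^t\nabla\delta_{X_i(s)}\cdot\mathrm{d}B^i_s.
\]
This is an It\^o integral in the Hilbert space $H^{-\gamma-1}$, in which $\nabla\delta_x$ is bounded uniformly in $x$.

\begin{lemma}\label{lem:uniform}
We have $\Gamma\eta^N=\eta_0^N+M^N+R^N$, where
\begin{equation}\label{eq:uniform}
\sup_{t\le T}\E\|\eta^N_t\|_{-\gamma}^2\lesssim1,\qquad\E\|R^N\|_{\cY}\lesssim N^{-1/2}.
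\end{equation}
\end{lemma}

\begin{proof}
The first bound follows from (A3) and \eqref{eq:lin}, with $g(x)=\delta_x\in H^{-\gamma}$.

Define a distribution $\Phi(x,y)=\Phi(y,x)$ by
\[
\la\Phi(x,y),\varphi\ra:=\tfrac12\big[K(x-y)\cdot\nabla\varphi(x)+K(y-x)\cdot\nabla\varphi(y)\big].
\]
If $K$ is odd, the right side equals $\frac12K(x-y)\cdot(\nabla\varphi(x)-\nabla\varphi(y))$. So in both cases of (A2),
\[
|\la\Phi(x,y),\varphi\ra|\lesssim\|\varphi\|_{C^2}\lesssim\|\varphi\|_{\alpha+2}.
\]
Thus $\Phi$ is a bounded measurable function with values in $H^{-\alpha-2}$. For finite signed measures write $\Phi[\mu,\mu']:=\iint\Phi\ud\mu\ud\mu'$. Since $K(0)=0$, It\^o's formula and \eqref{eq:mf} give, for $\varphi\in C^\infty$,
\begin{align*}
\mathrm{d}\la\mu_N,\varphi\ra&=\la\mu_N,\sigma_N\Delta\varphi+F\cdot\nabla\varphi\ra\ud t+\la\Phi[\mu_N,\mu_N],\varphi\ra\ud t+N^{-1/2}\ud\la M^N,\varphi\ra,\\
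\mathrm{d}\la\br,\varphi\ra&=\la\br,\sigma\Delta\varphi+F\cdot\nabla\varphi\ra\ud t+\la\Phi[\br,\br],\varphi\ra\ud t.
\end{align*}
We subtract these identities, and use
\begin{align*}
\Phi[\mu_N,\mu_N]-\Phi[\br,\br]&=2\Phi[\br,\mu_N-\br]+\Phi[\mu_N-\br,\mu_N-\br],\\
2\la\Phi[\br,\mu_N-\br],\varphi\ra&=\big\la\mu_N-\br,\ \check K*(\br\nabla\varphi)+(K*\br)\cdot\nabla\varphi\big\ra.
\end{align*}
This gives the decomposition, with
\[
R^N_t=\sqrt N\int_0^t\Big(\Phi[\mu_N-\br,\mu_N-\br]+(\sigma_N-\sigma)\Delta\mu_N\Big)\ud s.
\]
By \eqref{eq:quad} and (A3), the first term of the integrand has expected $H^{-\alpha-2}$ norm $O(1/N)$. So does the second, because $\|\Delta\mu_N\|_{-\alpha-2}\le\|\mu_N\|_{-\alpha}\lesssim1$.
\end{proof}

\section{The SPDE Limit}\label{sec:spde}

\subsection{Tightness}\label{sec:tight}
We begin with the initial value and the noise.

\begin{lemma}\label{lem:noise}
The pair $(\eta^N_0,M^N)$ converges in distribution in $H^{-\alpha}\times C_TH^{-\alpha-1}$ to $(\eta_0,M)$, where $M$ is a centered Gaussian process with covariance \eqref{eq:cov}, independent of $\eta_0$.
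\end{lemma}

\begin{proof}
The Burkholder--Davis--Gundy inequality in Hilbert space gives $\E\|M_t^N-M_s^N\|_{-\gamma-1}^4\lesssim|t-s|^2$. By Kolmogorov's criterion, the norm of $M^N$ in $C^{1/8}([0,T],H^{-\gamma-1})$ has bounded expectation; see \cite[Chapters 3 and 4]{DZ} for both tools. By \eqref{eq:uniform}, so does the norm of $\eta_0^N$ in $H^{-\gamma}$. Since $\gamma<\alpha$, compact embedding and the Arzel\`a--Ascoli theorem show that the pair is tight.

To identify the limit, take smooth functions $\varphi,\varphi_1,\dots,\varphi_m$ and times $t_1,\dots,t_m\le T$. Put $f_s:=\sum_j\varphi_j\mathbf 1_{\{s\le t_j\}}$. Then $I_N:=\sum_j\la M^N_{t_j},\varphi_j\ra$ is the terminal value of a continuous martingale that starts at $0$ and has total quadratic variation
\[
q_N=2\sigma_N\int_0^T\la\mu_N(s),|\nabla f_s|^2\ra\ud s.
\]
The $q_N$ are bounded by a constant. By \eqref{eq:uniform}, they converge in $L^1$ to the number $q:=2\sigma\int_0^T\la\br_s,|\nabla f_s|^2\ra\ud s$. The associated complex exponential martingale is bounded, so $\E[e^{\ii I_N+q_N/2}\,|\,\cF_0]=1$. Hence, by (A1),
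\[
\E\,e^{\ii\la\eta_0^N,\varphi\ra+\ii I_N}=e^{-q/2}\,\E\,e^{\ii\la\eta_0^N,\varphi\ra}+o(1)\longrightarrow e^{-q/2}\,\E\,e^{\ii\la\eta_0,\varphi\ra}.
\]
The number $q$ is the variance that \eqref{eq:cov} assigns to $\sum_j\la M_{t_j},\varphi_j\ra$. So every limit point has the stated law.
\end{proof}

This law does not depend on $\alpha$, so $(\eta_0,M)$ lies almost surely in $H^{-\alpha}\times C_TH^{-\alpha-1}$ for every $\alpha>d/2$. Lemmas \ref{lem:uniform} and \ref{lem:noise} together show that
\begin{equation}\label{eq:Y}
\Gamma\eta^N\longrightarrow Y:=\eta_0+M\qquad\text{in distribution in }\cY.
\end{equation}

\begin{lemma}\label{lem:tight}
The sequence $(\eta^N)$ is tight in $\cX$.
\end{lemma}

\begin{proof}
For a compact set $\mathcal C\subset\cY$ and $m>0$, let
\[
S:=\{u\in\cX:\ \Gamma u\in\mathcal C,\ \|u\|_{L^2_TH^{-\gamma}}\le m\}.
\]
By \eqref{eq:Y}, \eqref{eq:uniform} and Markov's inequality, we can choose $\mathcal C$ and $m$ so that $\sup_N\mathbb P(\eta^N\notin S)$ is as small as we like. It remains to show that $S$ is relatively compact in $\cX$.

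By \eqref{eq:A}, the functions $u-\Gamma u=\int_0^\cdot\cL_s^*u_s\ud s$ with $u\in S$ are bounded in $C^{1/2}([0,T],H^{-\gamma-2})$. By the Arzel\`a--Ascoli theorem they form a relatively compact subset of $\cY$. Hence $S$ is relatively compact in $\cY$. Finally, a sequence in $S$ that is Cauchy in $\cY$ is also Cauchy in $L^2_TH^{-\alpha}$, because $\|v\|_{-\alpha}\le\varepsilon\|v\|_{-\gamma}+C_\varepsilon\|v\|_{-\alpha-2}$ for every $\varepsilon>0$.
\end{proof}

\subsection{Characterization of the limit}\label{sec:char}
So far we have not used that $\sigma>0$. It enters only through the inequality
\begin{equation}\label{eq:energy}
(\varphi,\cL_t\varphi)_{\alpha+1}\le C\|\varphi\|_{\alpha+1}^2,\qquad\varphi\in H^{\alpha+2}.
\end{equation}
Indeed, by \eqref{eq:A} the left side is at most
$\sigma\|\varphi\|_{\alpha+1}^2-\sigma\|\varphi\|_{\alpha+2}^2+C\|\varphi\|_{\alpha+2}\|\varphi\|_{\alpha+1}$,
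and Young's inequality gives \eqref{eq:energy}.

\begin{lemma}\label{lem:inj}
The operator $\Gamma:\cX\to\cY$ is injective.
\end{lemma}

\begin{proof}
Suppose that $\Gamma u=0$. Then the Fourier coefficients of $u$ are absolutely continuous in time and vanish at $t=0$. We differentiate their squared moduli and sum with the weights of $H^{-\alpha-1}$. The resulting series of integrals converges absolutely, because $u\in L^2_TH^{-\alpha}$ and $\cL^*u\in L^2_TH^{-\alpha-2}$. With $\varphi_s:=\Lambda^{-2\alpha-2}u_s$, we obtain from \eqref{eq:energy} that
\[
\|u_t\|_{-\alpha-1}^2=2\int_0^t\la\cL_s^*u_s,\varphi_s\ra\ud s=2\int_0^t(\varphi_s,\cL_s\varphi_s)_{\alpha+1}\ud s\le2C\int_0^t\|u_s\|_{-\alpha-1}^2\ud s.
\]
Gronwall's lemma gives $u=0$.
\end{proof}

We recall the Lusin--Souslin theorem \cite[Theorem 15.1]{Ke}: a continuous injection between Polish spaces maps Borel sets to Borel sets. In particular $\Gamma(\cX)$ is a Borel subset of $\cY$, and $\Gamma^{-1}$ is Borel measurable on it.

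\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:tight}, every subsequence of the laws of $\eta^N$ has a limit point $\pi$ on $\cX$. By \eqref{eq:Y} and the continuity of $\Gamma$, the image of $\pi$ under $\Gamma$ is the law of $Y$. Hence $Y\in\Gamma(\cX)$ almost surely, and $\pi$ is the law of
\[
\eta:=\Gamma^{-1}(\eta_0+M).
\]
Thus the whole sequence $\eta^N$ converges in distribution to $\eta$ in $\cX_\alpha$. The spaces $\cX_\alpha$ increase with $\alpha$, and $\Gamma$ is injective on $\cX_\alpha$ for every $\alpha\in(d/2,\beta)$. So $\eta$ does not depend on $\alpha$, and it lies almost surely in all these spaces. Convergence for $\alpha\ge\beta$ follows by embedding.

The identity $\Gamma\eta=\eta_0+M$ gives $\eta(0)=\eta_0$ and condition (1) of Definition \ref{def:sol}. Using the operator $\Gamma$ on $[0,t]$ in place of $[0,T]$, we see that $\eta|_{[0,t]}$ is a Borel function of $Y|_{[0,t]}$. So $\eta$ is adapted to the augmented filtration generated by $\eta_0$ and $M$. Condition (2) holds for this filtration, because $M$ is Gaussian with covariance \eqref{eq:cov} and is independent of $\eta_0$. Thus $\eta$ is a martingale solution.

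Finally, let $\eta'$ be any martingale solution, with noise $M'$. Then $\eta'=\Gamma^{-1}(\eta'(0)+M')$, and $(\eta'(0),M')$ has the law of $(\eta_0,M)$. Hence $\eta'$ has the law of $\eta$.
\end{proof}

\begin{remark}
Assumption (A2) was used only to know that $K\in L^1$ and that $\Phi$ is bounded. The theorem therefore also holds when $K$ is the sum of two kernels, one of each type in (A2).
\end{remark}

\subsection{Gaussianity}

\begin{proof}[Proof of Proposition \ref{prop:gauss}]
Since $\|\cA_s\varphi\|_0\lesssim\|\varphi\|_1$, Young's inequality gives the analogue of \eqref{eq:energy} in $L^2$:
\begin{equation}\label{eq:energy0}
(\varphi,\cL_s\varphi)_0\le C\|\varphi\|_0^2,\qquad\varphi\in H^2.
\end{equation}
As $\gamma>1$, this and Gronwall's lemma prove uniqueness for the backward equation.

For existence, let $P_n$ be the projection onto the frequencies $|k|\le n$. Let $f^n$ solve the linear ordinary differential equation $\partial_sf^n=-P_n\cL_sf^n$ in the range of $P_n$, with $f^n_t=P_n\varphi$. By \eqref{eq:energy}, $f^n$ is bounded in $C([0,t],H^{\alpha+1})$, and so $\partial_sf^n$ is bounded in $C([0,t],H^{\alpha-1})$. By the Arzel\`a--Ascoli theorem and interpolation, a subsequence converges in $C([0,t],H^{\gamma+1})$. Its limit $f$ solves the backward equation.

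Since $P_n$ commutes with $\Delta$, the finite-dimensional product rule gives
\[
\la\eta_t,P_n\varphi\ra=\la\eta_0,f^n_0\ra+\int_0^t\la(1-P_n)\eta_s,\cA_sf^n_s\ra\ud s+\int_0^t\la\mathrm{d}M_s,f^n_s\ra.
\]
By \eqref{eq:A}, the middle term is $O(\|(1-P_n)\eta\|_{L^2_TH^{-\alpha}})$, so it tends to zero almost surely. The last term converges in $L^2(\Omega)$ by It\^o's isometry. Along the subsequence we obtain
\[
\la\eta_t,\varphi\ra=\la\eta_0,Q_{0,t}\varphi\ra+\int_0^t\la\mathrm{d}M_s,Q_{s,t}\varphi\ra.
\]
The Wiener integrals on the right are jointly centered Gaussian and independent of $\eta_0$, with variance $2\sigma\int_0^t\la\br_s,|\nabla Q_{s,t}\varphi|^2\ra\ud s$. The hypothesis on $\la\eta_0,\psi\ra$ extends by continuity to $\psi\in H^\gamma$, and the proposition follows.
\end{proof}

\section{The Vanishing Diffusion Case}\label{sec:zero}

\begin{proof}[Proof of Theorem \ref{thm:zero}]
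Positivity of $\sigma$ was used above only for \eqref{eq:energy} and \eqref{eq:energy0}. So for the first assertion it suffices to prove, under (A5), that
\[
(\varphi,\cA_t\varphi)_a\lesssim\|\varphi\|_a^2\qquad\text{for }a\in\{0,\alpha+1\}.
\]
By density we may take $\varphi$ smooth. The nonlocal part of $\cA_t\varphi$ is
\[
\check K*(\br\nabla\varphi)=(\dv\check K)*(\br\varphi)-\check K*(\varphi\nabla\br).
\]
Its $H^a$ norm is $\lesssim\|\varphi\|_a$, because $K,\dv K\in L^1$ and $\br$ is bounded in $H^{\alpha+2}$.

The field $v:=F+K*\br_t$ is bounded in $H^{\alpha+1}\subset C^1$, and
\[
(\varphi,v\cdot\nabla\varphi)_a=-\frac12\int(\dv v)\,|\Lambda^a\varphi|^2\ud x+\big\la\Lambda^a\varphi,\ \Lambda^a(v\cdot\nabla\varphi)-v\cdot\nabla\Lambda^a\varphi\big\ra.
\]
The commutator vanishes for $a=0$. For $a=\alpha+1$ its $L^2$ norm is $\lesssim\|v\|_a\|\varphi\|_a$. This is a classical estimate (compare \cite{KP}), and we recall the proof. With $\la k\ra=(1+|k|^2)^{1/2}$, the mean value theorem gives
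\[
\big|\la k\ra^a-\la l\ra^a\big|\,|l|\lesssim\la k-l\ra^a\la l\ra+\la k-l\ra\la l\ra^a.
\]
Insert this in the Fourier series of the commutator, and apply Young's convolution inequality $\ell^2*\ell^1\subset\ell^2$. The estimate follows, because $\sum_l\la l\ra|\hat w(l)|\lesssim\|w\|_a$ for $a>d/2+1$. This proves the first assertion.

For the second assertion, note that $M=0$ and $\eta=\Gamma^{-1}\eta_0$. The sequence $\eta_0^N-\eta_0$ is tight in $H^{-\alpha}$ and tends to zero in probability against test functions, so it tends to zero in probability in $H^{-\alpha}$. Therefore
\[
\Gamma(\eta^N-\eta)=\eta_0^N-\eta_0+M^N+R^N\longrightarrow0\qquad\text{in probability in }\cY.
\]
The sequence $\eta^N-\eta$ is tight in $\cX$ and $\Gamma$ is injective, so its only limit point in distribution is $0$.
\end{proof}

\section{Applications}\label{sec:app}

In the point vortex model, $d=2$, $F=0$, $\sigma_N=\sigma$ and $K=\nabla^\perp G$, where $G$ is the Green function of $\T^2$. Equation \eqref{eq:mf} is then the vorticity form of the Navier--Stokes equation if $\sigma>0$, and of the Euler equation if $\sigma=0$. The kernel is odd and divergence free, and $|x|K$ is bounded, so (A2) holds. If the initial positions are i.i.d.\ with density $\br_0$, the classical central limit theorem gives (A1), with $\eta_0$ as in Proposition \ref{prop:gauss}.

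Suppose that $\inf\br_0>0$, and that $\br_0\in C^3$ if $\sigma>0$ and $\br_0\in C^4$ if $\sigma=0$. The remaining hypotheses are then checked in \cite[Section 5.1]{WZZ}. There, (A4) or (A5) comes from the regularity theory of the two fluid equations, and (A3) comes from \cite[Theorem 2]{JW}. We do not reprove these facts about the model, which play no part in the proofs above. Given them, Theorem \ref{thm:main}, Proposition \ref{prop:gauss} and Theorem \ref{thm:zero} recover \cite[Theorem 1.7]{WZZ}: for every $\alpha>1$, the vortex fluctuations converge in distribution in $\cX_\alpha$ to a centered Gaussian process with the variance given in Proposition \ref{prop:gauss}.

\end{document}
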